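\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\q}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\begin{document}

\title{A short proof of the depth aspect bound for $GL_3$ $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the subconvexity bound of Sun and Zhao for the twists of a
Hecke--Maass cusp form $\pi$ for $SL_3(\mathbb{Z})$ by primitive characters $\chi$ modulo a
prime power $\q=p^{\kappa}$, in the slightly sharper form
$$
L\left(\frac12,\pi\otimes\chi\right)\ll_{\pi,\eps}p^{3/5}\q^{3/4-3/40+\eps}.
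$$
The circle method is replaced by an exact formula for $\chi$, obtained by applying Dirichlet's
approximation theorem inside the Gauss sum. This removes $\chi$ from the problem at the first
step. The one exponential sum in which cancellation is then needed is estimated by counting
square roots and cube roots.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On the critical line, convexity bounds an automorphic $L$-function by essentially the fourth
root of its analytic conductor. The subconvexity problem asks for a smaller power. For a fixed
Hecke--Maass cusp form $\pi$ for $SL_3(\mathbb{Z})$, the exponent to beat is $3/4$, both for
$L(1/2+it,\pi)$ in terms of $t$ and for $L(1/2,\pi\otimes\chi)$ in terms of the conductor $\q$
of $\chi$. In the $t$-aspect, Munshi \cite{Mu3} obtained the exponent $3/4-1/16$. This was
lowered to $3/4-3/40$ by Aggarwal \cite{Ag} and to $3/4-1/8$ by Aggarwal, Leung and Munshi
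\cite{ALM}. In the conductor aspect, Munshi treated products of two primes of suitable sizes in
\cite{Mu2} and primes in \cite{Mu4}. Holowinsky and Nelson \cite{HN} simplified the latter work
by replacing its delta symbol with an identity for the character, and reached $3/4-1/36$.

We are concerned with the depth aspect, where $\q=p^{\kappa}$ is a high power of a prime. For
$GL_2$, Blomer and Mili\'cevi\'c \cite{BM} reached the Weyl exponent by a $p$-adic version of
Jutila's method \cite{Ju}. For $GL_3$, Sun and Zhao \cite{SZ} proved for $\kappa\geq3$ that
\begin{equation}\label{SZbound}
L\left(\frac12,\pi\otimes\chi\right)\ll_{\pi,\eps}p^{3/4}\q^{3/4-3/40+\eps},
\end{equation}
using Kloosterman's circle method and the conductor lowering of \cite{Mu2}. Wang and Zhu
\cite{WZ} gave a hybrid version in $\q$ and $t$, using the delta method of Duke, Friedlander and
Iwaniec. We know of no earlier proof of \eqref{SZbound} that avoids the circle method. The
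purpose of this paper is to give a short one. It also yields a slightly smaller power of $p$.

\begin{theorem}\label{main}
Fix a Hecke--Maass cusp form $\pi$ for $SL_3(\mathbb{Z})$ and $\eps>0$. For every prime power
$\q=p^{\kappa}$ and every primitive character $\chi$ modulo $\q$,
$$
L\left(\frac12,\pi\otimes\chi\right)\ll_{\pi,\eps}p^{3/5}\q^{3/4-3/40+\eps}.
$$
\end{theorem}

\begin{remark}
The simplification comes from Lemma \ref{farey}, a finite identity with no error term. It takes
the place of the circle method, the conductor lowering and the first Poisson summation in
\cite{SZ}, and it also shortens the rest of the proof. In \cite{SZ} the moduli divisible by $p$
and those prime to $p$ require parallel arguments. In both, $\chi$ survives into the final
character sums, whose analysis leads to a congruence of degree five. Here there is one family of
sums, $\chi$ is absent from it, and the congruences can be solved on sight for every $p$,
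including $2$ and $3$. We need neither Weil's bound nor the second derivative test. The facts
about $\pi$ that we quote are the approximate functional equation \eqref{afe}, the
Rankin--Selberg bound \eqref{RS} and the Voronoi formula \eqref{voronoi}.
\end{remark}

\begin{remark}
Several ideas are borrowed. The sequence of Voronoi summation, Cauchy--Schwarz and Poisson
summation, and the sizes of the parameters, follow \cite{Mu2} and \cite{SZ}. Farey dissections
of the $p$-adic units were introduced in \cite{BM}; ours is applied to the variable of the Gauss
sum rather than to the variable of the Dirichlet series. Expanding $\chi(n)$ in the exponentials
$e(na\overline{c}/\q)$ and then using reciprocity is the starting point of \cite{HN}. Dirichlet
approximation followed by the $GL_3$ Voronoi formula is Miller's approach to additive twists
\cite{Mi}.
\end{remark}

\medskip
\noindent{\bf Notation.}
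We write $e(x)=e^{2\pi ix}$, and $S(m,n;c)$ is the Kloosterman sum. A star restricts a sum to
invertible residues, and a bar over an integer denotes its inverse to the modulus at hand. The
greatest common divisor and least common multiple are $(m,n)$ and $[m,n]$. Powers of $p$ include
$p^0=1$. Implied constants may depend on $\pi$ and $\eps$, but not on $p$, $\kappa$ or $\chi$. In
a factor $\q^{\eps}$, the exponent may be multiplied by an absolute constant from one line to
the next.

\section{Sketch of the proof}

This section is only a guide and is not used later. We must bound
$\mathscr{S}(N)=\sum_{n\sim N}A_{\pi}(1,n)\chi(n)$ with $N=\q^{3/2}$. Let $P\leq\q^{1/2}$ be a
power of $p$. Then $\chi(1+y\q/P)=e(\eta y/P)$ for some unit $\eta$, and grouping the terms of
the Gauss sum into classes modulo $\q/P$ gives
$$
\tau(\overline{\chi})\chi(n)=P\sumstar_{x\bmod \q/P}\overline{\chi}(x)\,
e\left(\frac{nx}{\q}\right)\mathbf{1}_{nx\equiv\eta\ (\mathrm{mod}\,P)}.
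$$
Put $C=\sqrt{N/P}$ and $A=\q C/N$, so that $AC=\q/P$. By Dirichlet's theorem, a typical class
$x$ has a representative $a\overline{c}$ with $|a|\sim A$ and $c\sim C$. Reciprocity turns
$e(na\overline{c}/\q)$ into $e(-na\overline{\q}/c)$, times a factor which does not oscillate for
$n\sim N$. Thus each term is essentially periodic in $n$ modulo $cP$.

We now take absolute values, which disposes of $\overline{\chi}(x)$. The Voronoi formula leads to
$$
\frac{\mathscr{S}(N)}{\sqrt N}\ll\frac{1}{\sqrt{AC}}\sum_{|a|\sim A}\sum_{c\sim C}
\Bigg|\sum_{m\sim M}\frac{A_{\pi}(m,1)}{\sqrt m}K_{a,c}(m)\Bigg|,\qquad M=\frac{(CP)^3}{N},
$$
where $K_{a,c}$ is a normalized Kloosterman sum modulo $c$ times a normalized hyper-Kloosterman
sum modulo $P$. By Poisson summation, the inner product of two different functions $K_{a,c}$
over $m\sim M$ is about $\sqrt{C^2P}=\sqrt N$. Hence
$$
\frac{|\mathscr{S}(N)|^2}{N}\ll M+AC\sqrt N=\q^{3/4}\left(P^{3/2}+\frac{\q}{P}\right).
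$$
For $P=\q^{2/5}$ this has size $\q^{27/20}$, the square of $\q^{3/4-3/40}$.

\section{Proof of Theorem \ref{main}}

Let $A_{\pi}(m,n)$ be the normalized Fourier coefficients of $\pi$. The approximate functional
equation \cite[Theorem 5.3 and Proposition 5.4]{IK} and a partition of unity give
\begin{equation}\label{afe}
L\left(\frac12,\pi\otimes\chi\right)\ll 1+\q^{\eps}\sup_{N\leq\q^{3/2+\eps}}
\frac{|\mathscr{S}(N)|}{\sqrt N},
\end{equation}
where
$$
\mathscr{S}(N)=\sum_nA_{\pi}(1,n)\chi(n)V\left(\frac nN\right).
$$
The smooth function $V$ may depend on $N$ and $\chi$, but it is supported in $[1,2]$ and
$V^{(j)}\ll_j1$. We also have the Rankin--Selberg bound (see \cite{Mo})
\begin{equation}\label{RS}
\sum_{d^2m\leq Y}|A_{\pi}(m,d)|^2=\sum_{d^2m\leq Y}|A_{\pi}(d,m)|^2\ll Y^{1+\eps}.
\end{equation}

\begin{proposition}\label{prop}
Let $P=p^{2\nu}$ with an integer $\nu\geq1$, and suppose that
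\begin{equation}\label{range}
\q P\leq N<\q^2/P.
\end{equation}
Then
$$
|\mathscr{S}(N)|^2\ll\q^{\eps}N^{3/2}\left(P^{3/2}+\frac{\q}{P}\right).
$$
\end{proposition}

To deduce Theorem \ref{main}, let $\eps$ be small and put $X=p^{6/5}\q^{27/20}$. We need
$|\mathscr{S}(N)|^2\ll\q^{\eps}NX$ for $N\leq\q^{3/2+\eps}$. The bound
$\mathscr{S}(N)\ll\q^{\eps}N$, which follows from \eqref{RS}, suffices if $N\leq X$. It also
suffices if $\kappa\leq8$, since then $X\geq\q^{3/2}$. So let $N>X$ and $\kappa\geq9$, and
choose the even power $P$ of $p$ with
$$
\q N^{1/2}X^{-1}\leq P<p^2\q N^{1/2}X^{-1}.
$$
Then $P>\q N^{-1/2}>1$, and \eqref{range} holds because
$$
\frac{\q P}{N}<\frac{p^2\q^2}{X^{3/2}}=p^{1/5}\q^{-1/40}<1,\qquad
\frac{NP}{\q^2}<\frac{p^2N^{3/2}}{\q X}\leq p^{4/5}\q^{-1/10+2\eps}<1.
$$
Moreover $N^{1/2}\q/P\leq X$ and
$N^{1/2}P^{3/2}<p^3\q^{3/2}N^{5/4}X^{-3/2}\leq\q^{2\eps}X$, so the proposition gives the
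required bound. The rest of the paper proves Proposition \ref{prop}.

\subsection{A Farey dissection}

For each power $\ell$ of $p$, put
$$
C_{\ell}=\frac{\sqrt{NP}}{\max\{\ell,P\}},\qquad A_{\ell}=\frac{\q C_{\ell}}{N},
$$
and let $\mathscr{P}_{\ell}$ be the set of reduced fractions $a/c$ with
$$
|a|\leq A_{\ell},\qquad 1\leq c\leq C_{\ell},\qquad p\nmid ac.
$$
Since $a\neq0$, this set has at most $2A_{\ell}C_{\ell}$ elements. It is empty unless
$A_{\ell}\geq1$, and in that case \eqref{range} gives
\begin{equation}\label{small}
\ell\leq\q\sqrt{P/N}\leq\q^{1/2}.
\end{equation}
Let $\tau(\overline{\chi})$ be the Gauss sum of $\overline{\chi}$. The following identity is
proved in Section \ref{sec:farey}.

\begin{lemma}\label{farey}
There are an integer $\eta$ prime to $p$ and subsets
$\mathscr{D}_{\ell}\subseteq\mathscr{P}_{\ell}$ such that, for all $n\in\mathbb{Z}$,
$$
\tau(\overline{\chi})\chi(n)=\sum_{\ell^2\mid\q}\ \sum_{a/c\in\mathscr{D}_{\ell}}
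\overline{\chi}(a)\chi(c)\,e\left(\frac{na\overline{c}}{\q}\right)
\sumstar_{y\bmod\ell}e\left(\frac{(na\overline{c}-\eta)y}{\ell}\right).
$$
\end{lemma}

We insert this into $\mathscr{S}(N)$ and use the triangle inequality. Since
$|\tau(\overline{\chi})|=\q^{1/2}$ and there are $O(\log\q)$ values of $\ell$, one of them
satisfies
\begin{equation}\label{SF}
\mathscr{S}(N)\ll\q^{-1/2+\eps}\sum_{a/c\in\mathscr{P}_{\ell}}|\mathscr{F}_{a,c}|,
\end{equation}
where
$$
\mathscr{F}_{a,c}=\sumstar_{y\bmod\ell}e\left(-\frac{\eta y}{\ell}\right)
\sum_nA_{\pi}(1,n)\,e\left(\frac{na\overline{c}}{\q}+\frac{na\overline{c}y}{\ell}\right)
V\left(\frac nN\right).
$$
We fix this $\ell=p^{\mu}$ and write $A$, $C$, $\mathscr{P}$ for $A_{\ell}$, $C_{\ell}$,
$\mathscr{P}_{\ell}$. Put $R=p^{\lceil\mu/2\rceil}$. As $P$ is an even power of $p$, we have
$R\leq\sqrt P$ if $\ell\leq P$, and $R\leq\ell/\sqrt P$ if $\ell\geq P$. Therefore
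\begin{equation}\label{sizes}
C\leq\sqrt{N/P},\qquad C\ell\leq\sqrt{NP},\qquad CR\leq\sqrt N.
\end{equation}

\subsection{Voronoi summation and Cauchy--Schwarz}

Let $c\overline{c}\equiv1\pmod{\q}$ and $\q\overline{\q}\equiv1\pmod c$. The reciprocity law
$\overline{c}/\q+\overline{\q}/c\equiv1/(c\q)\pmod 1$ gives
\begin{equation}\label{recip}
\frac{a\overline{c}}{\q}+\frac{a\overline{c}y}{\ell}\equiv\frac{b_y}{c\ell}+\frac{a}{c\q}
\pmod 1,\qquad b_y=a(c\overline{c}y-\ell\overline{\q}).
\end{equation}
Here
\begin{equation}\label{by}
b_y\equiv ay\pmod{\ell},\qquad b_y\equiv-a\ell\overline{\q}\pmod c,
\end{equation}
so $b_y$ is prime to $c\ell$. For $d\mid c\ell$, define
$$
\mathfrak{K}_{a,c,d}(m)=\sumstar_{y\bmod\ell}e\left(-\frac{\eta y}{\ell}\right)
S\left(\overline{b_y},m;\frac{c\ell}{d}\right).
$$
In Section \ref{sec:voronoi} we derive the next lemma from the Voronoi formula.

\begin{lemma}\label{dual}
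Put $M=\q^{\eps}N^{1/2}P^{3/2}$ and
$$
\mathscr{G}^{\pm}_{a,c,d}(t)=\sum_{1\leq m\leq M/d^2}\frac{A_{\pi}(m,d)}{m^{1/2+it}}\,
\mathfrak{K}_{a,c,d}(\pm m).
$$
For $a/c\in\mathscr{P}$ we have
$$
|\mathscr{F}_{a,c}|^2\ll\q^{\eps}\frac{NC}{c^2\ell}\sum_{\pm}\sum_{d\mid c\ell}
\int_{\mathbb{R}}\frac{|\mathscr{G}^{\pm}_{a,c,d}(t)|^2}{(1+|t|)^{1+\eps}}\,\dd t+\q^{-100}.
$$
\end{lemma}

Since $\sum_{a/c\in\mathscr{P}}1/c\ll A\log\q$, the Cauchy--Schwarz inequality in \eqref{SF}
gives
$$
|\mathscr{S}(N)|^2\ll\q^{-1+\eps}A\sum_{a/c\in\mathscr{P}}c\,|\mathscr{F}_{a,c}|^2.
$$
By Lemma \ref{dual} and the relation $AN=\q C$, there are a sign and a real number $t$ such that
\begin{equation}\label{SH}
|\mathscr{S}(N)|^2\ll1+\q^{\eps}\frac{C^2}{\ell}\sum_{d\leq\sqrt M}\mathscr{H}_d,\qquad
\mathscr{H}_d=\sum_{\substack{a/c\in\mathscr{P}\\ d\mid c\ell}}
\frac{|\mathscr{G}^{\pm}_{a,c,d}(t)|^2}{c}.
\end{equation}

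\subsection{Poisson summation}

Fix $d$ and put $Y=M/d^2$. List the fractions occurring in $\mathscr{H}_d$ as $a_j/c_j$, and
write
$$
\mathfrak{K}_j=\mathfrak{K}_{a_j,c_j,d},\qquad z_m=\frac{A_{\pi}(m,d)}{m^{1/2+it}},\qquad
\xi_j=\frac{1}{\sqrt{c_j}}\sum_{1\leq m\leq Y}z_m\mathfrak{K}_j(\pm m).
$$
Fix a Schwartz function $U\geq0$ with $U\geq1$ on $[-1,1]$, whose Fourier transform
$\widehat U$ is supported in $[-1,1]$, and set
$$
\mathbf{T}_{ij}=\frac{1}{\sqrt{c_ic_j}}\sum_{m\in\mathbb{Z}}U\left(\frac mY\right)
\mathfrak{K}_i(m)\overline{\mathfrak{K}_j(m)}.
$$
We have $\mathscr{H}_d=\sum_j|\xi_j|^2$. As in the usual duality argument for the large sieve,
Cauchy--Schwarz in $m$ gives
$$
\mathscr{H}_d^2=\Bigg|\sum_{1\leq m\leq Y}z_m\sum_j\frac{\overline{\xi_j}}{\sqrt{c_j}}
\mathfrak{K}_j(\pm m)\Bigg|^2
\leq\sum_{1\leq m\leq Y}|z_m|^2\sum_{i,j}|\xi_i\xi_j\mathbf{T}_{ij}|.
$$
Since $2|\xi_i\xi_j|\leq|\xi_i|^2+|\xi_j|^2$ and $|\mathbf{T}_{ij}|=|\mathbf{T}_{ji}|$, it
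follows that
\begin{equation}\label{schur}
\mathscr{H}_d\leq\Big(\max_i\sum_j|\mathbf{T}_{ij}|\Big)
\sum_{1\leq m\leq Y}\frac{|A_{\pi}(m,d)|^2}{m}.
\end{equation}

The function $\mathfrak{K}_i\overline{\mathfrak{K}_j}$ is periodic modulo
$\rho=[c_i,c_j]\ell/d$. By Poisson summation,
$$
\mathbf{T}_{ij}=\frac{Y}{\rho\sqrt{c_ic_j}}\sum_{|h|\leq\rho/Y}
\widehat U\left(\frac{hY}{\rho}\right)\mathfrak{C}(h),\qquad
\mathfrak{C}(h)=\sum_{m\bmod\rho}\mathfrak{K}_i(m)\overline{\mathfrak{K}_j(m)}\,
e\left(\frac{hm}{\rho}\right).
$$
These complete sums are estimated in Section \ref{sec:char}.

\begin{lemma}\label{char}
{\rm(1)} For every $h$ we have $\mathfrak{C}(h)\ll c_ic_jd^{-2}\ell R^3\,(h,\ell)$.

{\rm(2)} We have $|\mathfrak{C}(0)|\leq\rho c_i\ell^2$. Moreover $\mathfrak{C}(0)=0$ unless
$c_i=c_j$ and $a_i\equiv a_j\pmod{\ell/R}$.
\end{lemma}

Fix $i$. By (2), the term $h=0$ of $\mathbf{T}_{ij}$ is $O(Y\ell^2)$, and it vanishes for all but
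$O(1+AR/\ell)$ values of $j$. By (1) and the inequality
$\sum_{1\leq h\leq H}(h,\ell)\leq(\mu+1)H$, the other terms contribute
$O(\q^{\eps}C\ell R^3/d^2)$ for each of the $O(AC)$ values of $j$. Hence
\begin{equation}\label{rows}
\sum_j|\mathbf{T}_{ij}|\ll\q^{\eps}\frac{\ell}{d^2}\left(M\ell+MAR+AC^2R^3\right).
\end{equation}

\subsection{Conclusion}

By \eqref{RS} and partial summation,
$$
\sum_{d^2m\leq M}\frac{|A_{\pi}(m,d)|^2}{d^2m}\ll\q^{\eps}.
$$
So \eqref{SH}, \eqref{schur} and \eqref{rows} give
$$
|\mathscr{S}(N)|^2\ll1+\q^{\eps}\left(C^2\ell M+C^2AR\,(M+C^2R^2)\right).
$$
From \eqref{sizes} we have $C^2\ell\leq N$, $C^2R^2\leq N$ and
$C^2AR=\q C^3R/N\leq\q N^{1/2}/P$. Finally, \eqref{range} implies $P^2<\q$, hence $P^3<N$ and
$M\leq\q^{\eps}N$. We conclude that
$$
|\mathscr{S}(N)|^2\ll\q^{\eps}\left(NM+\frac{\q N^{3/2}}{P}\right),
$$
which is Proposition \ref{prop}.

\section{Proof of Lemma \ref{farey}}\label{sec:farey}

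Since $\chi$ is primitive, for every $n$ we have
\begin{equation}\label{gauss}
\tau(\overline{\chi})\chi(n)=\sumstar_{x\bmod\q}\overline{\chi}(x)\,e\left(\frac{nx}{\q}\right).
\end{equation}
For a power $k\geq P$ of $p$ and a fraction $a/c\in\mathscr{P}_k$, we call
$$
\mathscr{B}(a/c,k)=\{x\bmod\q:\ x\equiv a\overline{c}\ (\mathrm{mod}\ \q/k)\}
$$
an \emph{arc}. By \eqref{small} we have $k^2\mid\q$. In particular $p\mid\q/k$, so an arc
consists of units.

\subsection{Partitioning the units into arcs}

Let $x$ be prime to $p$. By Dirichlet's theorem applied to $xP/\q$, there are integers $a_0$,
$c_0$ with
$$
a_0\equiv c_0x\pmod{\q/P},\qquad 1\leq c_0\leq C_P,\qquad |a_0|\leq\frac{\q}{PC_P}=A_P.
$$
Let $p^s\,\|\,c_0$. By \eqref{range} we have $c_0\leq\sqrt{N/P}<\q/P$. So $p^{s+1}$ divides
$\q/P$, and the congruence shows that $p^s\,\|\,a_0$. Write $a_0/c_0=a/c$ in lowest terms with
$c\geq1$, and put $k=Pp^s$. Then $p\nmid ac$ and $a\equiv cx\pmod{\q/k}$. Also
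$c\leq C_P/p^s=C_k$ and $|a|\leq A_P/p^s=A_k$. Thus $x\in\mathscr{B}(a/c,k)$.

The arcs therefore cover the units modulo $\q$. They are residue classes modulo powers of $p$,
so any two of them are nested or disjoint. Hence a minimal subcover is a partition. We fix one.
No fraction $a/c$ occurs twice in it, since two arcs with the same fraction meet.

\subsection{Summing over an arc}

Let $k_0=p^{\lfloor\kappa/2\rfloor}$. As $\q\mid(\q/k_0)^2$, the map
$y\mapsto\chi(1+y\q/k_0)$ is an additive character modulo $k_0$. It equals $e(\eta y/k_0)$ for
some $\eta$, and $p\nmid\eta$ because $\chi$ is primitive. It follows that
$\chi(1+y\q/k)=e(\eta y/k)$ whenever $k^2\mid\q$.

The elements of $\mathscr{B}(a/c,k)$ are $a\overline{c}(1+y\q/k)$ with $y$ modulo $k$. So this
arc contributes
$$
\overline{\chi}(a)\chi(c)\,e\left(\frac{na\overline{c}}{\q}\right)
\sum_{y\bmod k}e\left(\frac{(na\overline{c}-\eta)y}{k}\right)
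$$
to \eqref{gauss}. We sort the fractions $y/k$ by their reduced denominator $\ell\mid k$ and sum
over the partition. This gives the identity of Lemma \ref{farey}, where $\mathscr{D}_{\ell}$ is
the set of $a/c$ for which the partition contains an arc $\mathscr{B}(a/c,k)$ with $\ell\mid k$.
Since $\mathscr{P}_k\subseteq\mathscr{P}_{\ell}$ for $\ell\mid k$, we have
$\mathscr{D}_{\ell}\subseteq\mathscr{P}_{\ell}$. \qed

\section{Proof of Lemma \ref{dual}}\label{sec:voronoi}

We first state the Voronoi formula of \cite{MS} and \cite{GL}. The Langlands parameters
$\mu_1,\mu_2,\mu_3$ of $\pi$ have sum zero and satisfy $|\mathrm{Re}\,\mu_j|<1/2$ (see
\cite{LRS}). Put
$$
G_{\pm}(s)=\frac{1}{2\pi^{3s}}\Bigg(\prod_{j=1}^3
\frac{\Gamma\big(\frac14+\frac{s+\mu_j}{2}\big)}{\Gamma\big(\frac14-\frac{s+\mu_j}{2}\big)}
\mp i\prod_{j=1}^3
\frac{\Gamma\big(\frac34+\frac{s+\mu_j}{2}\big)}{\Gamma\big(\frac34-\frac{s+\mu_j}{2}\big)}\Bigg).
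$$
For $s=\sigma+it$ with $\sigma\geq0$, these functions are holomorphic, and
$G_{\pm}(s)\ll_{\sigma}(1+|t|)^{3\sigma}$ by Stirling's formula. For
$W\in C_c^{\infty}(0,\infty)$ with Mellin transform $\widetilde W$, let
$$
W_{\pm}(x)=\frac{1}{2\pi i}\int_{(\sigma)}x^{-s}G_{\pm}(s)\widetilde W\left(\tfrac12-s\right)\dd s
\qquad(\sigma\geq0).
$$
Then, for $r\geq1$ and $(b,r)=1$,
\begin{multline}\label{voronoi}
\sum_nA_{\pi}(1,n)\,e\left(\frac{bn}{r}\right)W\left(\frac nN\right)\\
=\sqrt{\frac Nr}\sum_{\pm}\sum_{d\mid r}\sum_{m\geq1}\frac{A_{\pi}(m,d)}{\sqrt m}
S\left(\overline b,\pm m;\frac rd\right)W_{\pm}\left(\frac{Nd^2m}{r^3}\right).
\end{multline}

By \eqref{recip}, the $n$-sum in $\mathscr{F}_{a,c}$ has this form with $b=b_y$, $r=c\ell$ and
$W(x)=V(x)e(aNx/(c\q))$. Neither $r$ nor $W$ depends on $y$, so
\begin{equation}\label{Fdual}
\mathscr{F}_{a,c}=\sqrt{\frac{N}{c\ell}}\sum_{\pm}\sum_{d\mid c\ell}\sum_{m\geq1}
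\frac{A_{\pi}(m,d)}{\sqrt m}\,\mathfrak{K}_{a,c,d}(\pm m)\,
W_{\pm}\left(\frac{Nd^2m}{(c\ell)^3}\right).
\end{equation}

Put $Z=C/c$, so that $1\leq Z\leq\q$. Since $|a|N/(c\q)\leq Z$, we have $W^{(j)}\ll_jZ^j$.
Integration by parts gives $\widetilde W(\frac12-s)\ll_{\sigma,j}(1+|t|/Z)^{-j}$, and hence
$W_{\pm}(x)\ll_{\sigma}Z(Z^3/x)^{\sigma}$. By \eqref{sizes} we have $c\ell Z\leq\sqrt{NP}$, so
$$
W_{\pm}\left(\frac{Nd^2m}{(c\ell)^3}\right)\ll_{\sigma}
Z\left(\frac{N^{1/2}P^{3/2}}{d^2m}\right)^{\sigma}.
$$
Take $\sigma$ large in terms of $\eps$. Using \eqref{RS} and the trivial bound for
$\mathfrak{K}_{a,c,d}$, we see that the terms of \eqref{Fdual} with $d^2m>M$ contribute
$O(\q^{-50})$. In the remaining terms we take $\sigma=0$ and move the $m$-sum inside the
integral. This gives
\begin{equation}\label{Fint}
\mathscr{F}_{a,c}\ll\sqrt{\frac{N}{c\ell}}\sum_{\pm}\sum_{d\mid c\ell}\int_{\mathbb{R}}
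\big|\widetilde W\left(\tfrac12-it\right)\mathscr{G}^{\pm}_{a,c,d}(t)\big|\,\dd t+\q^{-50}.
\end{equation}
Now $(1+|t|)^{1+\eps}\ll Z^{1+\eps}(1+t^2/Z^2)$, so Plancherel's theorem yields
$$
\int_{\mathbb{R}}\big|\widetilde W\left(\tfrac12-it\right)\big|^2(1+|t|)^{1+\eps}\,\dd t
\ll Z^{1+\eps}\int_1^2\left(|W(x)|^2+\frac{|xW'(x)|^2}{Z^2}\right)\dd x\ll\q^{\eps}\frac Cc.
$$
As $c\ell$ has $O(\q^{\eps})$ divisors, Lemma \ref{dual} follows from \eqref{Fint} by
Cauchy--Schwarz in $d$ and $t$. \qed

\section{Character sums}\label{sec:char}

It remains to prove Lemma \ref{char}. We write $1,2$ for the indices $i,j$, which may be equal.
Put $\ell'=\ell/(d,\ell)$ and $c_j'=c_j(d,\ell)/d$. Then $c_j\ell/d=c_j'\ell'$ with
$c_j'\mid c_j$, and the Chinese remainder theorem gives
$$
S(\overline{b_y},m;c_j'\ell')=S\big(\overline{b_y\ell'^{\,2}},m;c_j'\big)\,
S\big(\overline{b_yc_j'^{\,2}},m;\ell'\big).
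$$
By \eqref{by}, the first factor is $S(u_j,m;c_j')$ with $u_j$ independent of $y$. Substituting
$x=-\eta y$, we obtain $\mathfrak{K}_j(m)=S(u_j,m;c_j')K_j(m)$, where
$$
K_j(m)=\sumstar_{x\bmod\ell}e\left(\frac x{\ell}\right)S(v_j\overline x,m;\ell'),\qquad
v_j\equiv-\eta\,\overline{a_jc_j'^{\,2}}\pmod{\ell}.
$$
Note that $v_j$ is a unit. Let $\rho'=[c_1',c_2']$, so that $\rho=\rho'\ell'$. Then
$\mathfrak{C}(h)=\mathfrak{C}_1\mathfrak{C}_2$, where
\begin{align*}
\mathfrak{C}_1&=\sum_{m\bmod\rho'}S(u_1,m;c_1')\overline{S(u_2,m;c_2')}\,
e\left(\frac{h\overline{\ell'}m}{\rho'}\right),\\
\mathfrak{C}_2&=\sum_{m\bmod\ell'}K_1(m)\overline{K_2(m)}\,e\left(\frac{gm}{\ell'}\right),
\qquad g\equiv h\overline{\rho'}\pmod{\ell}.
\end{align*}

For $\mathfrak{C}_1$ a trivial count is enough. Opening the Kloosterman sums and summing over
$m$, we find that $|\mathfrak{C}_1|$ is at most $\rho'$ times the number of pairs of units
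$x_1\bmod c_1'$, $x_2\bmod c_2'$ with
$$
\frac{x_1}{c_1'}-\frac{x_2}{c_2'}\equiv-\frac{h\overline{\ell'}}{\rho'}\pmod 1.
$$
The left side defines a homomorphism from a group of order $c_1'c_2'$ onto a group of order
$\rho'$, so there are at most $c_1'c_2'/\rho'$ such pairs. For $h=0$ the two reduced fractions
agree modulo $1$, which forces $c_1'=c_2'$. Thus
\begin{equation}\label{C1}
|\mathfrak{C}_1|\leq c_1'c_2',\qquad\text{and}\qquad
\mathfrak{C}_1=0\ \text{ if $h=0$ and $c_1\neq c_2$.}
\end{equation}

Suppose first that $p\mid d$, so that $\ell'\mid\ell/p$. If $\ell\geq p^2$, the substitution
$x\mapsto x+\ell/p$ shows that $K_j=e(1/p)K_j$, so $K_j=0$. If $\ell=p$, then $\ell'=\ell/R=1$,
$K_j=-1$, $\mathfrak{C}_2=1$ and $c_j'=pc_j/d\leq c_j$. In both cases the lemma follows from
\eqref{C1}.

Now suppose that $p\nmid d$, so that $\ell'=\ell$ and $c_j'=c_j/d$. Opening the Kloosterman sum
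gives
$$
K_j(m)=\sumstar_{z\bmod\ell}S(1,v_j\overline z;\ell)\,e\left(\frac{mz}{\ell}\right).
$$
Hence $\mathfrak{C}_2=\ell\mathfrak{B}$, where
$$
\mathfrak{B}=\sum_{z\bmod\ell}S(1,v_1\overline z;\ell)\,
\overline{S\big(1,v_2\overline{(z+g)};\ell\big)}
=\sum_{x,y,z\bmod\ell}e\left(\frac{f(x,y,z)}{\ell}\right).
$$
Here $x$, $y$, $z$ and $z+g$ are restricted to units, and
$$
f(x,y,z)=x+\frac{v_1}{xz}-y-\frac{v_2}{y(z+g)}.
$$
In view of \eqref{C1} and the definition of $v_j$, Lemma \ref{char} follows from three
statements:
\begin{enumerate}
\item[(i)] $|\mathfrak{B}|\leq\ell^2$;
\item[(ii)] $|\mathfrak{B}|\leq12R^3\,(g,\ell)$;
\item[(iii)] if $g=0$, then $\mathfrak{B}=0$ unless $v_1\equiv v_2\pmod{\ell/R}$.
\end{enumerate}
Sums of this type are familiar from the study of the ternary divisor function \cite{FI},
\cite{HB}. We treat $\mathfrak{B}$ by the standard stationary phase argument for prime power
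moduli (compare \cite{DF} and \cite[Lemma 12.2]{IK}).

By Cauchy--Schwarz and orthogonality,
$|\mathfrak{B}|\leq\sum_{n\bmod\ell}|S(1,n;\ell)|^2=\ell\varphi(\ell)$. This proves (i). If
$\ell\leq p$, then $R=\ell$, so (ii) follows from (i) and (iii) is vacuous.

Let $\ell\geq p^2$. Since $\ell\mid R^2$, we have
$f(\mathbf{x}+R\mathbf{n})\equiv f(\mathbf{x})+R\,\mathbf{n}\cdot\nabla f(\mathbf{x})\pmod{\ell}$
for $\mathbf{n}\in\mathbb{Z}^3$. Averaging over $\mathbf{n}$ modulo $\ell/R$ removes from
$\mathfrak{B}$ all terms with $\nabla f(\mathbf{x})\not\equiv0\pmod{\ell/R}$. So
$|\mathfrak{B}|$ is at most $R^3$ times the number of zeros of $\nabla f$ modulo $\ell/R$. These
are the solutions of
$$
x^2z\equiv v_1,\qquad y^2(z+g)\equiv v_2,\qquad \frac xz\equiv\frac{y}{z+g}\pmod{\ell/R},
$$
where the first two congruences have been used to simplify the third. On putting $y=wx$, the
system becomes
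$$
w^3\equiv v_2\overline{v_1},\qquad (w-1)z\equiv g,\qquad x^2\equiv v_1\overline z\pmod{\ell/R}.
$$
A unit modulo a prime power has at most three cube roots and at most four square roots. So there
are at most three choices for $w$. Given $w$, the number of $z$ is at most $(w-1,\ell/R)$, and
this number divides $(g,\ell)$ if any $z$ exists. Given $z$, there are at most four choices for
$x$. This proves (ii). If $g=0$, then $w\equiv1$ because $z$ is a unit, and so
$v_1\equiv v_2\pmod{\ell/R}$. This proves (iii), and with it Lemma \ref{char}. \qed

\begin{thebibliography}{99}

\bibitem{Ag} K. Aggarwal, \emph{A new subconvex bound for $GL(3)$ $L$-functions in the
$t$-aspect}, Int. J. Number Theory \textbf{17} (2021), 1111--1138.

\bibitem{ALM} K. Aggarwal, W. H. Leung and R. Munshi, \emph{Short second moment bound and
subconvexity for $GL(3)$ $L$-functions}, arXiv:2206.06517.

\bibitem{BM} V. Blomer and D. Mili\'cevi\'c, \emph{$p$-adic analytic twists and strong
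subconvexity}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015), 561--605.

\bibitem{DF} R. Dabrowski and B. Fisher, \emph{A stationary phase formula for exponential sums
over $\mathbb{Z}/p^m\mathbb{Z}$ and applications to $GL(3)$-Kloosterman sums}, Acta Arith.
\textbf{80} (1997), 1--48.

\bibitem{FI} J. B. Friedlander and H. Iwaniec, \emph{Incomplete Kloosterman sums and a divisor
problem}, with an appendix by B. J. Birch and E. Bombieri, Ann. of Math. (2) \textbf{121}
(1985), 319--350.

\bibitem{GL} D. Goldfeld and X. Li, \emph{Voronoi formulas on $GL(n)$}, Int. Math. Res. Not.
(2006), Art. ID 86295.

\bibitem{HB} D. R. Heath-Brown, \emph{The divisor function $d_3(n)$ in arithmetic progressions},
Acta Arith. \textbf{47} (1986), 29--56.

\bibitem{HN} R. Holowinsky and P. D. Nelson, \emph{Subconvex bounds on $GL_3$ via degeneration
to frequency zero}, Math. Ann. \textbf{372} (2018), 299--319.

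\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq.
Publ. \textbf{53}, Providence, RI, 2004.

\bibitem{Ju} M. Jutila, \emph{Lectures on a Method in the Theory of Exponential Sums}, Tata
Inst. Fund. Res. Lectures on Math. and Phys. \textbf{80}, Springer, Berlin, 1987.

\bibitem{LRS} W. Luo, Z. Rudnick and P. Sarnak, \emph{On Selberg's eigenvalue conjecture}, Geom.
Funct. Anal. \textbf{5} (1995), 387--401.

\bibitem{Mi} S. D. Miller, \emph{Cancellation in additively twisted sums on $GL(n)$}, Amer. J.
Math. \textbf{128} (2006), 699--729.

\bibitem{MS} S. D. Miller and W. Schmid, \emph{Automorphic distributions, $L$-functions, and
Voronoi summation for $GL(3)$}, Ann. of Math. (2) \textbf{164} (2006), 423--488.

\bibitem{Mo} G. Molteni, \emph{Upper and lower bounds at $s=1$ for certain Dirichlet series with
Euler product}, Duke Math. J. \textbf{111} (2002), 133--158.

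\bibitem{Mu2} R. Munshi, \emph{The circle method and bounds for $L$-functions, II: Subconvexity
for twists of $GL(3)$ $L$-functions}, Amer. J. Math. \textbf{137} (2015), 791--812.

\bibitem{Mu3} R. Munshi, \emph{The circle method and bounds for $L$-functions, III: $t$-aspect
subconvexity for $GL(3)$ $L$-functions}, J. Amer. Math. Soc. \textbf{28} (2015), 913--938.

\bibitem{Mu4} R. Munshi, \emph{The circle method and bounds for $L$-functions, IV: Subconvexity
for twists of $GL(3)$ $L$-functions}, Ann. of Math. (2) \textbf{182} (2015), 617--672.

\bibitem{SZ} Q. Sun and R. Zhao, \emph{Bounds for $GL_3$ $L$-functions in depth aspect}, Forum
Math. \textbf{31} (2019), 303--318; arXiv:1803.10973.

\bibitem{WZ} X. Wang and T. Zhu, \emph{Hybrid subconvexity bounds for twists of $GL(3)$
$L$-functions}, arXiv:2112.15378.

\end{thebibliography}

\end{document}
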